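\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CW}{{\cal W}}
\newcommand{\CV}{{\cal V}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CL}{{\cal L}}
\newcommand{\Ar}{{\rm Area}}
\newcommand{\hC}{\widehat C}
\newcommand{\IY}{I_{\rm YGH}}

\begin{document}

\title{A Second Law for Terminal Holographic Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barb\'on and Mart\'{\i}n-Garc\'{\i}a conjectured that the action complexity flowing into a spacelike singularity becomes monotonic after adding a suitable multiple of the horizon entropy. We show that only one multiple can serve universally. For this value we prove, from the null energy condition, that the complexity is non-decreasing at all times in dynamical spacetimes of spherical, planar or Gowdy type with scalar, electric or fluid matter. In $d+1$ dimensions the growth is at least $(d-2)/d$ times the York--Gibbons--Hawking term, and this constant is optimal. No Kasner asymptotics are assumed. The proof rests on an identity which needs no symmetry, and which also covers non-spherical nestings in Coleman--de Luccia crunches. Finally, we show that the unrestricted conjecture is false: certain hyperbolic and magnetic black holes violate it for every value of the counterterm.
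\end{abstract}

\section{Introduction}

The area of an event horizon never decreases, and this theorem is a main reason to regard it as an entropy. Quantum complexity is expected to obey a second law of its own. If it is measured by the action of a Wheeler--DeWitt (WdW) patch, as in the action-complexity (AC) proposal \cite{CA1,CA2}, one would like to derive that law from Einstein's equations as well. The obstacles are that the on-shell Lagrangian has no definite sign, and that the patch reaches the singularity.

Barb\'on and Mart\'{\i}n-Garc\'{\i}a \cite{BM} gave this problem a quasilocal form. Let $\CS^*$ be a piece of a spacelike singularity in $d+1$ dimensions, exhausted by nested subsets $\CS^*_u$ as $u\to u_*$. The patches $\CW_u=J^-(\CS^*_u)\cap D^-(\CS^*)$ are anchored on cuts $\CV_u$ of the horizon, by which we mean the past boundary of $D^-(\CS^*)$. Their terminal complexity is
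\be\label{def}
C^*_u=\alpha\,I[\CW_u]+\frac{\lambda}{4G}\,\Ar[\CV_u]\;,
\ee
where $\alpha>0$, and $I$ is the bulk action plus the York--Gibbons--Hawking (YGH) term at the singularity. They conjectured that some choice of $\lambda$ always makes $C^*_u$ increase, at least as $u\to u_*$, and asked for a proof based on energy conditions. Their evidence consisted of four vacuum solutions. Written for $d+1$ dimensions, the resulting bounds were
\be\label{star}
(1-2^{1-d})\,\lambda_*<\lambda<\frac d2\,\lambda_*\;,\qquad\text{where}\qquad \lambda_*\equiv\frac{\alpha}{\pi(d-1)}\;.
\ee

The same authors later replaced the area term by the null boundary terms of \cite{LMPS}. In their examples with varying entropy, the new quantity follows the entropy, and it decreases in the Kasner case \cite{BM2}. General results on the action concern mostly stationary black holes, whose late-time rate can be related to Noether charges or bounded by energy conditions \cite{Yang,FanGuo}. Explicit time dependence has been worked out for Vaidya spacetimes \cite{Vaidya} and for static hairy black holes \cite{Auzzi}. Closest to our method is the work of Li and Yang \cite{LiYang}. For static planar black holes they write the on-shell Lagrangian as a radial derivative, and use energy conditions to constrain constant Kasner exponents. Reductions of the action to corner areas were also studied in \cite{Neiman}. For volume complexity there is a dynamical second law \cite{Couch}, but we know of no corresponding theorem for (\ref{def}).

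In this paper we determine when the conjecture holds. Our main result is the inequality
\be\label{intro}
C^*_{u_2}-C^*_{u_1}\;\ge\;\alpha\,\frac{d-2}{d}\;\IY\big[\CS^*_{u_2}\setminus\CS^*_{u_1}\big]\;\ge\;0
\qquad\text{for }\lambda=\lambda_*\;,
\ee
valid for all $u_1<u_2$. It follows from the null energy condition (NEC) when the spacetime and the nesting have spherical, planar or Gowdy-type symmetry, with arbitrary dependence on time and radius. The matter may consist of scalars with any potential, radial electric fields, fluids or null dust. Within this class, every $\lambda\neq\lambda_*$ fails even asymptotically, so the window (\ref{star}) closes to a point. Without symmetry we obtain an exact formula for the growth. It gives further monotonic families, and it also leads to counterexamples which no choice of $\lambda$ can repair.

The paper is organized as follows. In section \ref{sec:id} we derive the exact formula. In section \ref{sec:loc} we bound the part of it which is supported at the singularity. In section \ref{sec:mono} we prove monotonicity, fix the coupling and present the counterexamples. Section \ref{sec:con} contains our conclusions.

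\section{An exact identity for nested patches}
\label{sec:id}

We take $d\ge2$, set $8\pi G=1$ and write $n=d-1$. The cosmological constant is included in the matter Lagrangian $L$, so that
\be
\CL=\tfrac12R+L\;,\qquad G_{\mu\nu}=T_{\mu\nu}\;.
\ee
It is convenient to split (\ref{def}) as
\be\label{split}
C^*_u=\alpha\,\hC_u+2\pi(\lambda-\lambda_*)\,\Ar[\CV_u]\;,\qquad
\hC_u\equiv I[\CW_u]+\frac2n\,\Ar[\CV_u]\;.
\ee
The symbol $\delta$ denotes a finite difference between $u_2$ and $u_1<u_2$. In particular, $\delta\CW=\CW_{u_2}\setminus\CW_{u_1}$ is the shell between two patches.

Following \cite{BM}, we regulate the action on slices $\Sigma_\tau$ at proper time $\tau$ before the singularity,
\be
ds^2=-d\tau^2+g_{ij}(\tau,x)\,dx^idx^j\;,\qquad K_{ij}=\tfrac12\partial_\tau g_{ij}\;,\qquad \omega=\sqrt{\det g_{ij}}\;.
\ee
The YGH density is $K\omega=\partial_\tau\omega$. We write $\delta\CW_\tau$ for the part of the shell to the past of $\Sigma_\tau$, and $\delta\Sigma_\tau=\Sigma_\tau\cap\delta\CW$. We assume the following regularity conditions for $u$ in a neighborhood of $[u_1,u_2]$.

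\begin{enumerate}
\item[(i)] The future null boundaries $\CN_u$ of the patches are level sets of a smooth function $u$ with non-vanishing gradient. Their generators run from the smooth compact cuts $\CV_u$ to the singularity.
\item[(ii)] The function $u$ extends continuously to $\tau=0$, where its level sets are compact and of measure zero. As $\tau\to0$, both $\omega$ and the area of the edge $\CE_{u,\tau}=\CN_u\cap\Sigma_\tau$ tend to zero.
\item[(iii)] The action is finite: the bulk action of $\delta\CW_\tau$ converges, and $\partial_\tau\omega$ extends continuously to $\tau=0$.
\end{enumerate}

We call $H(x)=\partial_\tau\omega|_{\tau=0}$ the complexity density. It is non-negative, being the limit of $\omega/\tau$, and
\be\label{ygh}
\delta\IY=\lim_{\tau\to0}\int_{\delta\Sigma_\tau}K=\int_{\delta\CS^*}H\,d^dx\;\ge0\;.
\ee
The volume forms $\omega\propto\tau^\gamma$ with $\gamma\ge1$ considered in \cite{BM} are of this type.

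The vector $k=-\nabla u$ is future-directed, null and geodesic, with affine parameter $\sigma$. Foliate each $\CN_u$ by sections which start at $\CV_u$ and coincide with $\CE_{u,\tau}$ for small $\tau$. A section has metric $h_{AB}$, area element $dA$, connection $D_A$ and scalar curvature $\CR$. Let $l$ be its second null normal, with $k\cdot l=-1$, so that $l(u)=1$. The spacetime volume element is $du\,d\sigma\,dA$. Finally, let
\be
\eta=\nabla_k\,l\;,\qquad p_\perp=\frac1n\,h^{\mu\nu}T_{\mu\nu}\;.
\ee
The vector $\eta$ is tangent to the section and measures the twist of the foliation, while $p_\perp$ is the mean tangential pressure.

We first rewrite the Lagrangian. Since $g^{\mu\nu}=h^{\mu\nu}-k^\mu l^\nu-l^\mu k^\nu$, we have $h^{\mu\nu}R_{\mu\nu}=2G_{kl}$, where $G_{kl}=G_{\mu\nu}k^\mu l^\nu$. The tangential trace of Einstein's equations is then $2G_{kl}-\frac n2R=np_\perp$, and so
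\be\label{lag}
\CL=\frac2n\,G_{kl}+L-p_\perp\;.
\ee

The component $G_{kl}$ is the source in the standard cross-focusing equation (see e.g. \cite{Hayward}),
\be\label{cross}
k(\bar\theta)+\theta\bar\theta=G_{kl}-\tfrac12\CR+|\eta|^2+D\cdot\eta\;,
\ee
where $\theta$ and $\bar\theta$ are the expansions of $k$ and $l$. We recall its derivation in order to fix the signs. Let $\psi k$ map sections to sections, and let $e_A$ be tangent vectors commuting with it. Write $\nabla_Ak=\chi_A{}^Be_B+z_Ak$ and $\nabla_Al=\bar\chi_A{}^Be_B-z_Al$. From $[k,e_A]=(D_A\log\psi)\,k$ we get $\nabla_ke_A=\chi_A{}^Be_B+\eta_Ak$, with $\eta_A=z_A+D_A\log\psi$. Differentiating $\bar\chi_{AB}=e_B\cdot\nabla_Al$ along $k$ and taking the trace gives
\be
k(\bar\theta)=D\cdot\eta+|\eta|^2-\chi^{AB}\bar\chi_{AB}+Z\;,\qquad Z=h^{AB}\,e_B\cdot R(k,e_A)l\;.
\ee
The Gauss equation reads $\frac12\CR=G_{kl}-Z-\theta\bar\theta+\chi^{AB}\bar\chi_{AB}$, and eliminating $Z$ yields (\ref{cross}).

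Combining (\ref{lag}) and (\ref{cross}), we find
\be\label{Q}
\CL\,dA=\frac2n\,\partial_\sigma\big(\bar\theta\,dA\big)+Q\,dA\;,\qquad
Q\equiv\frac1n\Big(\CR-2|\eta|^2-2D\cdot\eta\Big)+L-p_\perp\;.
\ee
Integration along the generators gives the rate of the regulated bulk action,
\be\label{rate}
\frac{dI_{\rm bulk}}{du}=\int_{\CN_u}Q\,d\sigma\,dA+\frac2n\oint_{\CE_{u,\tau}}\bar\theta\,dA-\frac2n\oint_{\CV_u}\bar\theta\,dA\;.
\ee

Both endpoint terms have a simple meaning. On $\CV_u$ the vector $l$ generates the horizon and satisfies $l(u)=1$. The last integral is therefore $d\Ar[\CV_u]/du$, which is the origin of the value $\lambda_*$.

On the edge, let $\nu$ be the unit normal within $\Sigma_\tau$ pointing towards increasing $u$. The edge moves with normal speed $w=1/\nu(u)$, and
\be\label{kl}
k=-\frac1w\,(\partial_\tau+\nu)\;,\qquad l=\frac w2\,(\nu-\partial_\tau)\;.
\ee
Hence $\bar\theta=\frac w2({\rm div}_{\CE}\,\nu-K_\perp)$, where $K_\perp=h^{ij}K_{ij}$. The first variation of area gives $\oint w\,{\rm div}_\CE\,\nu\,dA=d\Ar[\CE_{u,\tau}]/du$, and the volume element of $\Sigma_\tau$ is $w\,du\,dA$. Integrating (\ref{rate}) over $u$ and adding the YGH term, we obtain the regulated growth
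\be\label{master}
\boxed{\;\delta\hC\,\big|_\tau=\int_{\delta\CW_\tau}Q+\int_{\delta\Sigma_\tau}\Big(K-\frac1nK_\perp\Big)+\frac1n\,\delta\Ar[\CE_{u,\tau}]\;.\;}
\ee
No symmetry or energy condition has been used. The last term vanishes as $\tau\to0$, by (ii).

The cosmological constant and the scalar potential, which were the threat to monotonicity in \cite{BM}, cancel in $Q$. Indeed, for minimally coupled matter,
\be\label{matter}
L-p_\perp=\frac2n\,h^{\mu\nu}\frac{\partial L}{\partial g^{\mu\nu}}\;.
\ee
This vanishes for neutral or charged scalars with no gradient along the sections, and for electric fields normal to them. One also has $L=p_\perp$ for null dust and for perfect fluids moving normally to the sections, with on-shell Lagrangians $L=0$ and $L=p$ respectively.

\section{The local component of the growth}
\label{sec:loc}

The second term of (\ref{master}) is the YGH term minus
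\be
Y(\tau)=\frac1n\int_{\delta\Sigma_\tau}K_\perp\;.
\ee
In this section we prove that
\be\label{Y}
\liminf_{\tau\to0}\,Y(\tau)\le\frac2d\;\delta\IY
\ee
under either of two hypotheses. For a Kasner metric, (\ref{Y}) is the familiar fact that the mean of $d-1$ exponents cannot exceed the Schwarzschild value $2/d$.

\subsection{A bound from the Hamiltonian constraint}
\label{sec:A}

Let $R_\Sigma$ be the scalar curvature of $\Sigma_\tau$, and $\rho$ the energy density on it. Our first hypothesis involves no symmetry.

\medskip\noindent
{\bf (A)} {\it For small $\tau$ one has $K>0$ and $R_\Sigma-2\rho\le\varepsilon(\tau)K^2$ on $\delta\Sigma_\tau$, with $\varepsilon(\tau)\to0$.}
\medskip

This holds if $K\to\infty$, the energy density is bounded below, and the positive part of $R_\Sigma$ is negligible against $K^2$, all uniformly.

The constraint $K_{ij}K^{ij}=K^2+R_\Sigma-2\rho$ and the Cauchy--Schwarz inequality give
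\be
(K-K_\perp)^2+\frac1nK_\perp^2\le K_{ij}K^{ij}\le(1+\varepsilon)K^2\;.
\ee
For $p=K_\perp/(nK)$ this says $p\,(pd-2)\le\varepsilon/n$. Thus $p\le2/d+o(1)$ uniformly, and (\ref{Y}) follows from (\ref{ygh}).

\subsection{A bound from the null energy condition}
\label{sec:B}

With symmetry, no assumption on the spatial curvature is needed. Consider
\be\label{sym}
ds^2=ds_2^2+\sum_I r_I^2\,d\Omega_I^2+h_{ab}\,dy^ady^b\;.
\ee
The $n$-dimensional fibers are products of round spheres and a flat torus, and either kind of factor may be absent. The $r_I$ and $h_{ab}$ are arbitrary functions on a Lorentzian base with metric $ds_2^2$. All the examples of \cite{BM} have this form. We write the area of a fiber as $r^n$.

\medskip\noindent
{\bf (B)} {\it The metric has the form (\ref{sym}) and obeys the NEC. The sets $\CS^*$ and $\CS^*_u$ are unions of fibers. The function $r$ extends continuously by zero to $\tau=0$. The singularity is spacelike in the base, meaning that both null coordinates extend continuously to it and are strictly monotonic along it.}
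\medskip

We take the fibers as sections, and treat each component of the shell separately. Near the singularity $ds_2^2=-d\tau^2+X^2dx^2$, with $x$ oriented so that $u$ increases with it. Integrating all densities over the fiber, we have
\be\label{rel}
\omega=Xr^n\;,\qquad K_\perp=n\,\partial_\tau\log r\;,\qquad \frac1w=\frac{\partial_xu}{X}=-\partial_\tau u\;.
\ee
Let $J$ be a compact $x$-interval slightly larger than $\delta\CS^*$.

The first step is a lower bound on the rate of contraction. By the Raychaudhuri equation and the NEC, $r$ is concave in the affine parameter along every light ray of the base. Since the singularity is spacelike, there is a small $\tau_1$ such that rays passing near $\{0\}\times J$ cross $\tau=\tau_1$ within a compact interval. There $r$ is bounded below by some $r_1>0$. Close enough to the singularity we have $r<r_1$, so concavity forces $r$ to be strictly decreasing along both future null directions. By (\ref{kl}), this means $|\nu(r)|<\partial_\tau r$. The rays of $k$ in question form a compact family, so concavity also gives a uniform bound $-k(r)\ge2c>0$ for small $\tau$. Using (\ref{kl}) once more,
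\be\label{key}
\partial_\tau r\ge c\,w\qquad\text{for }x\in J\text{ and small }\tau\;.
\ee

Next we extract two lower bounds on $r$. From (\ref{rel}), (\ref{key}) and Cauchy--Schwarz,
\be
\tau^2\le\int_0^\tau\partial_\tau r\,d\tau'\int_0^\tau\frac{d\tau'}{\partial_\tau r}\le\frac{r(\tau,x)}{c}\,\big[u(0,x)-u(\tau,x)\big]\;.
\ee
Since $u$ is bounded, it follows that everywhere on $J$
\be\label{crude}
\log\frac1r\le2\log\frac1\tau+O(1)\;.
\ee

A better bound holds where $H$ is not small. Fix $\varepsilon>0$, and choose $\tau_0$ so small that (\ref{key}) and $|\omega/\tau-H|\le\varepsilon$ hold on $(0,\tau_0]\times J$. Equations (\ref{rel}) and (\ref{key}) give $\partial_\tau(r^d)\,\partial_xu\ge cd\,\omega$. Where $H(x)\ge2\varepsilon$ we have $\omega\ge\varepsilon\tau$, and Cauchy--Schwarz yields
\be
r^d\int_0^\tau\partial_xu\,d\tau'\ge cd\left(\int_0^\tau\sqrt\omega\,d\tau'\right)^2\ge\frac49\,cd\,\varepsilon\,\tau^3\;.
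\ee
Set $M(\tau,x)=\tau^{-1}\int_0^\tau\partial_xu\,d\tau'$. By Tonelli's theorem, $\int_JM\,dx$ is at most the oscillation of $u$, uniformly in $\tau$. Using $\log M\le M$, we obtain
\be\label{fine}
\log\frac1r\le\frac2d\log\frac1\tau+\frac Md+O(1)\qquad\text{where }H\ge2\varepsilon\;.
\ee

Finally, we average over $\log\tau$. For $\tau_0$ small enough, $\delta\Sigma_\tau$ lies over $J$. Since $\partial_\tau r>0$, we then have $Y\le\int_J\omega\,\partial_\tau\log r\,dx$, and therefore
\begin{align}
\int_\tau^{\tau_0}Y(\tau')\,\frac{d\tau'}{\tau'}
&\le\int_J(H+\varepsilon)\,\log\frac{r(\tau_0,x)}{r(\tau,x)}\,dx\nonumber\\
&\le\left(\frac2d\int_JH\,dx+6\,\varepsilon\,|J|\right)\log\frac1\tau+O(1)\;.
\end{align}
Here we used (\ref{fine}) where $H\ge2\varepsilon$ and (\ref{crude}) elsewhere. The $O(1)$ term may depend on $\varepsilon$, but is bounded as $\tau\to0$. Hence $\liminf Y$ is at most the expression in parentheses. Letting $\varepsilon\to0$ and shrinking $J$ to $\delta\CS^*$ proves (\ref{Y}).

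\section{Terminal monotonicity}
\label{sec:mono}

We can now state the result in full.

\medskip\noindent
{\bf Theorem.} {\it Assume the regularity conditions (i)--(iii).
\begin{enumerate}
\item Under either (A) or (B),
\be\label{main}
\delta\hC\;\ge\;\liminf_{\tau\to0}\int_{\delta\CW_\tau}Q\;+\;\frac{d-2}{d}\;\delta\IY\;.
\ee
\item Under (B), if the matter obeys $L\ge p_\perp$, then
\be\label{second}
\delta\hC\;\ge\;\frac1n\int_{\delta\CW}\CR\;+\;\frac{d-2}{d}\;\delta\IY\;\ge\;0\;.
\ee
Thus $C^*_u$ is non-decreasing for $\lambda=\lambda_*$. The constant $(d-2)/d$ is optimal.
\item For every $d\ge2$ and every $\lambda\ne\lambda_*$, there is a spherically symmetric Einstein--scalar terminal which satisfies the hypotheses of part 2, and on which $C^*_u$ strictly decreases as $u\to u_*$.
\item For every $d\ge3$ there are vacuum black holes with a spacelike singularity on which $C^*_u\to-\infty$ for all $\lambda$. For $d=3$ there are also spherically symmetric examples obeying the dominant and strong energy conditions.
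\end{enumerate}}
\medskip

For part 1, let $\tau\to0$ in (\ref{master}) along a sequence which realizes the lower limit in (\ref{Y}). The left side converges to $\delta\hC$ by (iii), and (\ref{main}) follows.

For part 2, note that the copies of the base in (\ref{sym}) are totally geodesic. The vector $\eta=\nabla_kl$ is then tangent to both the base and the fiber, so it vanishes. The fibers have $\CR\ge0$, and hence $Q\ge\CR/n\ge0$. This proves (\ref{second}), and with it (\ref{intro}). All the matter listed below (\ref{matter}) is allowed.

The same inequality shows that the complexity is positive. Let $\CS^*$ lie over an interval of the base, and suppose that $D^-(\CS^*)$ is a triangle with past tip $\cal B$. Let $\CS^*_u$ grow from one end of the interval. Then $\CW_u$ is itself a shell whose first cut is $\cal B$, and (\ref{second}) gives
\be\label{pos}
C^*_u\;\ge\;\lambda_*\,\frac{\Ar[{\cal B}]}{4G}\qquad\text{for }\lambda=\lambda_*\;.
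\ee

The remaining claims are established by the examples below. In them, $\Omega$ denotes the volume of the relevant unit fiber.

\subsubsection*{Vacuum terminals which saturate the bound}

Consider the AdS black holes
\be\label{bh}
ds^2=-f\,du^2+2\,du\,dr+r^2d\Sigma_\epsilon^2\;,\qquad f=\epsilon+\frac{r^2}{\ell^2}-\frac{\mu}{r^{d-2}}\;,\qquad\mu>0\;,
\ee
with compact fibers of curvature $\epsilon=0,\pm1$, where $\epsilon=0$ if $d=2$. There is a single horizon, at $r=r_h$, and a spacelike singularity at $r=0$. On shell $\CL=-d/\ell^2$, so each advancing side of the patch adds bulk action at the rate $-\Omega\,r_h^d/\ell^2$. The YGH rate is
\be
\Omega\,\lim_{r\to0}\sqrt{-f}\;\partial_r\big(r^n\sqrt{-f}\,\big)=\frac d2\,\Omega\mu\;.
\ee
The area is constant, and using $f(r_h)=0$ we obtain
\be\label{bhrate}
\frac{d\hC}{du}=\Omega\left(\frac d2\,\mu-\frac{r_h^d}{\ell^2}\right)=\Omega\,\epsilon\,r_h^{d-2}+\frac{d-2}{d}\cdot\frac d2\,\Omega\mu\;.
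\ee
The first term on the right is the integral of $Q=(n-1)\epsilon/r^2$ over $\CN_u$. Thus (\ref{main}) is an equality, and the planar case shows that the constant in part 2 is optimal.

A check without Killing vectors is provided by the ingoing Robinson--Trautman solutions in $d=3$ \cite{RT,BP},
\be
ds^2=-F\,du^2+2\,du\,dr+r^2\gamma_u\;,\qquad
F={\cal K}-r\,\partial_u\log\sqrt{\gamma_u}-\frac{2m}{r}-\frac{\Lambda r^2}{3}\;.
\ee
Here $m>0$, and $\gamma_u$ is an evolving metric on the sphere with Gauss curvature $\cal K$. In this example we regulate at constant $r$. A smooth horizon $r=r_h(u,y)$ obeys the null condition $2\partial_ur_h=F+|dr_h|_\gamma^2/r_h^2$. With integrals taken in the measure of $\gamma_u$,
\begin{align}
\frac{dI}{du}&=\oint\Big(3m+\frac{\Lambda r_h^3}{3}\Big)\;,\\
\frac{d\Ar}{du}&=\oint\Big({\cal K}r_h+\frac{|dr_h|_\gamma^2}{r_h}-2m-\frac{\Lambda r_h^3}{3}\Big)\;.
\end{align}
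For $n=2$ the rate of $\hC$ is their sum, and $\Lambda$ cancels as predicted:
\be
\frac{d\hC}{du}=\oint\Big({\cal K}r_h+\frac{|dr_h|_\gamma^2}{r_h}+m\Big)\;.
\ee
The last term is one third of the YGH rate. The total is positive as long as ${\cal K}\ge0$.

\subsubsection*{Terminals with divergent entropy}

The interior of a Coleman--de Luccia bubble, driven by homogeneous scalars with any potential, has the metric
\be\label{cdl}
a(s)^2\left(-ds^2+d\chi^2+\sinh^2\!\chi\;d\Omega_n^2\right)\;,\qquad 0<s<\infty\;,
\ee
where $s$ is the conformal time left before the crunch. The horizon is the light cone $s=\infty$. It is regular when $a\,e^s$ is a smooth positive function of $\xi=e^{-2s}$ at $\xi=0$, with value $a_\infty$ there. We let $\CS^*$ be the whole crunch ${\bf H}_d$, and assume (iii).

Here the nesting need not be symmetric. Let $\CS^*_u$ be any smooth family of compact domains with positive outward speed, whose boundaries have principal curvatures $\kappa_i\ge1$. Geodesic balls are a special case. The section of $\CN_u$ at time $s$ is the parallel hypersurface at distance $s$ from $\CS^*_u$, which is smooth by convexity. These sections extend smoothly to the horizon. Indeed, in the conformally related Minkowski space they are given by $\frac12(P+N)+\frac12\xi\,(P-N)$, where $P\in\partial\CS^*_u$ and $N$ is the outward unit normal.

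The slices of constant $s$ are umbilic, which gives $\eta=0$ and $K_\perp/n=K/d$. The Gauss equation gives
\be
a^2\,\CR=\sum_{i\ne j}\big(\kappa_i(s)\kappa_j(s)-1\big)\;,\qquad
\kappa_i(s)=\frac{\kappa_i+\tanh s}{1+\kappa_i\tanh s}\ge1\;.
\ee
Since $L=p_\perp$, the identity (\ref{master}) becomes
\be\label{cdlgen}
\delta\hC=\frac1n\int_{\delta\CW}\CR+\frac nd\;\delta\IY\;\ge\;0\;.
\ee
This supplies the extension beyond the thin-wall limit requested in \cite{BM}.

For balls of radius $u$, the light sheets are $\chi=u+s$, with $|d\sigma|=a^2|ds|$. Equation (\ref{cdlgen}) reads
\be\label{ball}
\frac{d\hC}{du}=(n-1)\,\Omega\int_0^{s_u}a^n\sinh^{n-2}(u+s)\,ds+\frac nd\,\Omega H\sinh^nu\;,
\ee
where $s_u$ is the position of the cut. In the present case $s_u=\infty$ and $\Ar[\CV_u]=\Omega\,(a_\infty e^u/2)^n$. The integral is $O(e^{(n-2)u})$, so
\be\label{lock}
\lim_{u\to\infty}\frac{d\hC}{d\Ar}=\frac{H}{d\,a_\infty^n}\;.
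\ee
In particular the bulk action grows at most linearly with the entropy for any potential, a point left open in \cite{BM2}.

Equation (\ref{lock}) shows that crunches with $H=0$ are the critical test of $\lambda$. We construct one by prescribing the scale factor and reading off the potential, a method used in \cite{DH,KS}. For $L=-\frac12(\nabla\phi)^2-V(\phi)$, Einstein's equations are
\be
\phi'^2=n\left[a\,(1/a)''-1\right]\;,\qquad V=\frac{nd}{2}\,\frac{a'^2-a^2}{a^4}-\frac{\phi'^2}{2a^2}\;,
\ee
and they imply the scalar equation wherever $\phi'\neq0$. For any $q>1/n$ they are solved by
\be\label{sol}
a=\frac{\tanh^qs}{\cosh s}\;,\qquad\phi=\sqrt{nq(q+1)}\;\log\coth s\;,
\ee
with the potential
\be
V=\frac n2\,y^q\Big[q(nq-1)\,y-(q+1)(nq+d)\Big]\;,\qquad y=e^{2\phi/\sqrt{nq(q+1)}}\;.
\ee
To check this, use $y=\coth^2s$ and $a^{-2}=y^{q+1}/(y-1)$, together with
\be
a\,(1/a)''-1=q(q+1)\,\frac{(y-1)^2}{y}\;,\qquad\frac{a'^2-a^2}{a^4}=y^q\big[q^2y-(q+1)^2\big]\;.
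\ee

The potential is bounded below. The functions $a\,e^s$ and $\phi$ are analytic in $\xi$ at the horizon. Near the crunch $a\sim s^q$, so $\partial_\tau a^d=O(s^{nq-1})$ and $H=0$. The bulk action converges, because $\CL=2V/n$ and $a^{d+1}V=O(s^{nq-2})$. With balls as the nested sets, the hypotheses of part 2 are thus satisfied. By (\ref{split}) and (\ref{lock}),
\be
\frac{dC^*_u}{du}=\big[2\pi(\lambda-\lambda_*)+o(1)\big]\,\frac{d\Ar[\CV_u]}{du}\qquad\text{as }u\to\infty\;.
\ee
The area increases, so monotonicity fails for every $\lambda<\lambda_*$.\footnote{The thin-wall bubble of \cite{BM}, whose singularity is null, has the same threshold. In AdS units $dI/du=-2\Omega\tan^du$ and $\Ar=\Omega\tan^nu$. The value $\lambda_*/2$ printed there results from a factor of $2$ missing in the volume element.}

\subsubsection*{A terminal with vanishing entropy}

The same solution (\ref{sol}) gives the opposite bound. Let $\CS^*$ now be a ball of finite radius $u_*$ in the crunch, exhausted by concentric balls. The horizon is $\chi+s=u_*$, so the cut lies at $s_u=(u_*-u)/2$ and
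\be
\Ar[\CV_u]=\Omega\,a(s_u)^n\sinh^n(u_*-s_u)\;.
\ee
Formula (\ref{ball}) still applies, with $H=0$. As $u\to u_*$ we find
\be
\frac{d\hC}{du}=O\big(s_u^{\,nq+1}\big)\;,\qquad
\frac{d\Ar[\CV_u]}{du}\simeq-\frac{nq}{2}\,\Omega\,\sinh^n(u_*)\;s_u^{\,nq-1}\;.
\ee
The area term again dominates in (\ref{split}), but now it decreases. Monotonicity therefore fails for every $\lambda>\lambda_*$. This completes the proof of part 3.

\subsubsection*{Terminals with constant entropy and decreasing complexity}

On a Killing horizon the entropic term is constant, so it cannot compensate a negative $Q$. The definition (\ref{Q}) suggests two places to look.

The first is negative fiber curvature. Take $\epsilon=-1$ and $d\ge3$ in (\ref{bh}), with a compact hyperbolic horizon. Then $\mu=r_h^{d-2}(r_h^2/\ell^2-1)$, and (\ref{bhrate}) gives, for every $\lambda$,
\be
\frac{dC^*_u}{du}=\frac{\alpha\,\Omega}{2}\,r_h^{d-2}\left[(d-2)\,\frac{r_h^2}{\ell^2}-d\right]\;.
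\ee
In the range
\be
1<\frac{r_h^2}{\ell^2}<\frac{d}{d-2}
\ee
the mass is positive, the singularity is of Schwarzschild type, and the rate is a negative constant. Hence $C^*_u\to-\infty$ while the area stays fixed. This refutes the conjecture even if $\lambda$ is allowed to depend on the spacetime. There is no conflict with the positive late-time rate of the boundary-anchored action \cite{Carmi}, which includes a joint term absent from (\ref{def}).

The second is $L<p_\perp$, which occurs when magnetic flux threads the fibers. In $d=3$, the theory $\CL=\frac12\big[R-2(\nabla\phi)^2-e^{-2\beta\phi}F_{\mu\nu}F^{\mu\nu}\big]$ has the magnetic black holes \cite{GM,GHS}
\be
ds^2=-f\,du^2+2\,du\,dr+\varrho^2d\Omega_2^2\;,\qquad f=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big)^b\;,
\ee
\be
\frac{\varrho^2}{r^2}=e^{-2\beta\phi}=\Big(1-\frac{r_-}{r}\Big)^{1-b}\;,\qquad F_{\mu\nu}F^{\mu\nu}=\frac{(1+b)\,r_+r_-}{\varrho^4}\;,
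\ee
where $b=(1-\beta^2)/(1+\beta^2)$ and $0<r_-<r_+$. The matter obeys the dominant and strong energy conditions. For $\beta\ne0$ the surface $r=r_-$ is a spacelike singularity.

On shell $R=2(\nabla\phi)^2$, so $\varrho^2\CL=-(1+b)\,r_+r_-/(2r^2)$. Using also $-f\varrho^2=(r_+-r)(r-r_-)$, we find
\begin{align}
\frac{dI_{\rm bulk}}{du}&=4\pi\int_{r_-}^{r_+}\varrho^2\CL\,dr=-2\pi\,(1+b)(r_+-r_-)\;,\\
\frac{d\IY}{du}&=4\pi\lim_{r\to r_-}\sqrt{-f}\;\partial_r\big(\varrho^2\sqrt{-f}\,\big)=2\pi\,(2-b)(r_+-r_-)\;.
\end{align}
Therefore, for every $\lambda$,
\be
\frac{dC^*_u}{du}=2\pi\alpha\,(1-2b)(r_+-r_-)\;,
\ee
which is negative for $0<\beta^2<1/3$. This completes the proof of part 4. That AC complexity treats electric and magnetic charges differently was observed in \cite{Goto}.

In each of these two families exactly one of the conditions $\CR\ge0$ and $L\ge p_\perp$ fails. Neither can therefore be dropped from part 2.

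\section{Conclusions and outlook}
\label{sec:con}

We have shown that the entropic coupling of terminal complexity is fixed by Einstein's equations. The bulk action contains a multiple of the horizon area, and $\lambda_*=\alpha/[\pi(d-1)]$ is the value which cancels it. Any remainder would spoil monotonicity, because the horizon of a terminal set may either grow or shrink. After the cancellation, the NEC implies the sharp second law (\ref{second}) and the entropy bound (\ref{pos}) for a large class of dynamical spacetimes. Energy conditions alone do not suffice, as the hyperbolic and magnetic black holes show.

Our results concern the functional (\ref{def}), with smooth light sheets and finite action. Without symmetry, (\ref{main}) is a criterion which still requires control of $\int Q$, and the twist of the light sheets enters $Q$ with the unfavorable sign. It would be interesting to include caustics and rotation.

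The oscillatory regime poses a further question. It was argued in \cite{BM} that the density $H$ vanishes at a chaotic BKL singularity. Suppose that this happens inside a vacuum AdS black hole whose horizon area stays bounded while ${\rm Vol}[\CW_u]$ diverges. Then $I=-d\,{\rm Vol}[\CW_u]/\ell^2$, and $C^*_u\to-\infty$ for every $\lambda$. A second law for such interiors would require a different functional, and (\ref{master}) identifies $\int Q$ as the term which must be compensated.

\begin{thebibliography}{99}

\bibitem{CA1}
A.~R.~Brown, D.~A.~Roberts, L.~Susskind, B.~Swingle and Y.~Zhao, ``Holographic Complexity Equals Bulk Action?,'' Phys. Rev. Lett. {\bf 116} (2016) 191301, arXiv:1509.07876.

\bibitem{CA2}
A.~R.~Brown, D.~A.~Roberts, L.~Susskind, B.~Swingle and Y.~Zhao, ``Complexity, action, and black holes,'' Phys. Rev. D {\bf 93} (2016) 086006, arXiv:1512.04993.

\bibitem{BM}
J.~L.~F.~Barb\'on and J.~Mart\'{\i}n-Garc\'{\i}a, ``Terminal Holographic Complexity,'' arXiv:1805.05291.

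\bibitem{LMPS}
L.~Lehner, R.~C.~Myers, E.~Poisson and R.~D.~Sorkin, ``Gravitational action with null boundaries,'' Phys. Rev. D {\bf 94} (2016) 084046, arXiv:1609.00207.

\bibitem{BM2}
J.~L.~F.~Barb\'on and J.~Mart\'{\i}n-Garc\'{\i}a, ``Entropic Locking Of Action Complexity At Cosmological Singularities,'' arXiv:1912.00904.

\bibitem{Yang}
R.-Q.~Yang, ``Strong energy condition and complexity growth bound in holography,'' arXiv:1610.05090.

\bibitem{FanGuo}
Z.-Y.~Fan and M.~Guo, ``On the Noether charge and the gravity duals of quantum complexity,'' arXiv:1805.03796.

\bibitem{Vaidya}
S.~Chapman, H.~Marrochio and R.~C.~Myers, ``Holographic Complexity in Vaidya Spacetimes I, II,'' arXiv:1804.07410, arXiv:1805.07262.

\bibitem{Auzzi}
R.~Auzzi, S.~Bolognesi, E.~Rabinovici, F.~I.~Schaposnik Massolo and G.~Tallarita, ``On the time dependence of holographic complexity for charged AdS black holes with scalar hair,'' arXiv:2205.03365.

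\bibitem{LiYang}
Z.-H.~Li and R.-Q.~Yang, ``Constraints on Kasner Exponents from Holography and Energy Conditions,'' arXiv:2609.16980.

\bibitem{Neiman}
Y.~Neiman, ``On-shell actions with lightlike boundary data,'' arXiv:1212.2922.

\bibitem{Couch}
J.~Couch, S.~Eccles, T.~Jacobson and P.~Nguyen, ``Holographic Complexity and Volume,'' arXiv:1807.02186.

\bibitem{Hayward}
S.~A.~Hayward, ``General laws of black-hole dynamics,'' Phys. Rev. D {\bf 49} (1994) 6467.

\bibitem{RT}
I.~Robinson and A.~Trautman, ``Spherical gravitational waves,'' Phys. Rev. Lett. {\bf 4} (1960) 431.

\bibitem{BP}
J.~Bi\v{c}\'ak and J.~Podolsk\'y, ``Global structure of Robinson--Trautman radiative space-times with cosmological constant,'' Phys. Rev. D {\bf 55} (1997) 1985.

\bibitem{DH}
X.~Dong and D.~Harlow, ``Analytic Coleman--De Luccia Geometries,'' arXiv:1109.0011.

\bibitem{KS}
S.~Kanno and J.~Soda, ``Exact Coleman--de Luccia Instantons,'' arXiv:1111.0720.

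\bibitem{Carmi}
D.~Carmi, S.~Chapman, H.~Marrochio, R.~C.~Myers and S.~Sugishita, ``On the Time Dependence of Holographic Complexity,'' JHEP {\bf 11} (2017) 188, arXiv:1709.10184.

\bibitem{GM}
G.~W.~Gibbons and K.~Maeda, ``Black holes and membranes in higher-dimensional theories with dilaton fields,'' Nucl. Phys. B {\bf 298} (1988) 741.

\bibitem{GHS}
D.~Garfinkle, G.~T.~Horowitz and A.~Strominger, ``Charged black holes in string theory,'' Phys. Rev. D {\bf 43} (1991) 3140.

\bibitem{Goto}
K.~Goto, H.~Marrochio, R.~C.~Myers, L.~Queimada and B.~Yoshida, ``Holographic Complexity Equals Which Action?,'' arXiv:1901.00014.

\end{thebibliography}

\end{document}
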